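\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title[Nodal variance of random waves]{Nodal variance of Riemannian random waves:\\ a short proof}
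\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stecconi and Todino on the variance of the nodal volume of Riemannian random waves. It rests on the Kac--Rice formula and the pointwise Weyl law, and needs no Wiener chaos expansion. One Taylor estimate for the two-point density gives all the upper bounds. The same estimate, applied to the wave and a weakly correlated copy of it, gives the lower bound. The argument also improves the rates for narrow spectral windows. For monochromatic waves of frequency $\ell$ on an $n$-manifold without conjugate points, the variance of the normalized nodal volume is $O(\ell^{1-n}/\log^2\ell)$, where the previous bound was $O(\ell^{1-n}/\log\ell)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Conventions and notation}

\begin{enumerate}[(i)]
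\item $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$. We write $d=d(x,y)$ for the distance and $dx$ for the volume measure. Unless a domain is shown, integrals in $x$ and $y$ are over $M$.
\item The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $(M,g)$ and on a partition of unity that will be fixed. They may change from line to line.
\item Vectors of $\R^{1+n}$ are written $z=(z_0,\bar z)$, and matrix indices start at $0$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm.
\item $s_n$ is the volume of the unit sphere $S^n$. We set $a(\ell)=\log\ell$ if $n=2$, and $a(\ell)=1$ if $n\ge3$.
\end{enumerate}

\section{Introduction}

\subsection{Riemannian random waves}
Let $(\f_i)$ be a real orthonormal basis of $L^2(M)$ with $\Delta\f_i=-\lambda_i^2\f_i$ and $\lambda_i\ge0$. For $0<\eta\le\ell$, the \emph{Riemannian random wave} \cite{Ze} with window $I=[\ell-\eta,\ell]$ is
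\[
\phi=\sum_{\lambda_i\in I}\gamma_i\f_i,
\]
where the $\gamma_i$ are independent standard Gaussians. From now on, sums over eigenfunctions run over $\lambda_i\in I$ unless stated otherwise. Let $N$ be the number of terms, and define the \emph{average frequency} $\lambda$ by $\lambda^2=N^{-1}\sum_i\lambda_i^2$.

Put $\psi=(\Vol(M)/N)^{1/2}\phi$ and $\sigma(x)^2=\E\,\psi(x)^2$. The \emph{eccentricity} of \cite{ST1} is
\begin{equation}\label{eq:ecc}
\e=\max_{u\in TM,\ |u|=1}\Big|\frac{\sqrt n}{\lambda}\big(\E(\partial_u\psi)^2\big)^{1/2}-1\Big|
+\max_M|\sigma-1|+\frac{\sqrt n}{\lambda}\max_M|\nabla\sigma|.
\end{equation}

\subsection{Probabilistic Yau's conjecture}
Yau's conjecture compares the nodal volume of an eigenfunction with its frequency. Its probabilistic version, as formulated in \cite{ST2}, asks whether
\[
Y=\frac{\Vol^{n-1}(\phi^{-1}(0))}{c_n\,\lambda\,\Vol(M)},\qquad c_n=\frac{s_{n-1}}{s_n\sqrt n},
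\]
concentrates at $1$ as $\ell\to\infty$, and how large its fluctuations are. This paper is about $\Var Y$.

\subsection{Models considered}
The main examples are band-limited waves ($\eta\asymp\ell$), weakly monochromatic waves ($\eta\to\infty$ and $\eta=o(\ell)$), and monochromatic waves ($\eta=1$). We treat them together through the parameter
\begin{equation}\label{eq:delta}
\delta=\begin{cases}1/(\eta\log\ell)&\text{if $(M,g)$ has no conjugate points,}\\ 1/\eta&\text{otherwise.}\end{cases}
\end{equation}
It bounds, up to a constant, the relative error in the Weyl law for the window $I$.

\section{Main results}

\subsection{Related existing results}
Berry \cite{Be} found that the nodal length of planar random waves has an unexpectedly small variance, because the leading terms cancel. Wigman \cite{Wi} proved this on $S^2$, and Krishnapur, Kurlberg and Wigman \cite{KKW} found a similar cancellation on the torus. These works expand the two-point Kac--Rice density, using an explicit covariance. Marinucci, Peccati, Rossi and Wigman \cite{MPRW} explained the cancellation as the vanishing of the second Wiener chaos.

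On general manifolds, the mean was studied by Zelditch \cite{Ze} and almost sure convergence by Gass \cite{Ga}. For $\eta=1$, Canzani and Hanin \cite{CH} proved $\Var Y=O(\ell^{-(n-1)/2})$ under assumptions on the geodesic flow. The closest work is that of Stecconi and Todino. Their main theorem \cite[Theorem~1]{ST2} gives the exact order $\ell^{-n}$ for band-limited waves and, for $\eta=o(\ell)$, the bounds
\begin{equation}\label{eq:ST}
\Var Y=O(\ell^{-n})\Big(a(\ell)+\frac{\ell}{\eta^2}\Big),\qquad
\Var Y=O(\ell^{-n})\Big(a(\ell)+\frac{\ell}{\eta^2\log\ell}\Big).
\end{equation}
The first holds when $\eta\to\infty$, and the second when there are no conjugate points.

Their proof is the only one we know. It uses the chaos decomposition and the chaos estimates of \cite{ST1}, a uniform second moment theorem near the diagonal, a reduction to unit variance with control of third derivatives, and an analysis of scaling limits. None of these is needed below.

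\subsection{On the method: the two-point density alone}
The two-point density is an \emph{even} function of the matrix $B$ of covariances between the first jets of $\phi$ at two points. After subtracting its value at $B=0$, it is therefore a quadratic form in $B$ up to an error of order $|B|^4$. We do not estimate this quadratic form pointwise. Its integral is a sum of squares, which we control by the orthogonality of the eigenfunctions.

For band-limited waves the quadratic term and the error bound have the same order, so this does not yet give a lower bound. We therefore pair $\phi$ with a copy having correlation $t$. This replaces $B$ by $tB$, and for small $t$ the quadratic term dominates.

Several ingredients come from earlier work. The expansion of the density goes back to \cite{Be,Wi,KKW}, and the density is treated as a function of the covariance matrix in, for instance, \cite{AGLS}. We differentiate it using Plackett's identity \cite{Pl}. The correlated copy is the usual Ornstein--Uhlenbeck interpolation \cite{Ja}. The quadratic term is the variance of the second chaos. Its cancellation by Green's formula is due to \cite{MPRW}, and its link with the spread of the eigenvalues to \cite{ST1}. From \cite{ST2} we take the ideas of cutting $M$ into finitely many small pieces, of bounding $|B|^4$ through $\delta^2|B|^2$, and of deriving the lower bound from that spread. No result of \cite{ST1,ST2} is used.

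\subsection{Theorem \ref{thm:A}: variance rates}

\begin{mainthm}\label{thm:A}
There are $\ell_0,\delta_0>0$, depending only on $(M,g)$, such that the following holds whenever $\ell\ge\ell_0$ and $\delta\le\delta_0$. We have $N\asymp\ell^{n-1}\eta$, $\e\le C\delta$, and
\begin{equation}\label{eq:upper}
\Var Y\le C\min\Big\{\frac1N,\ \frac{a(\ell)}{\ell^n}+\frac{\delta^2}{N}\Big\}.
\end{equation}
Moreover, for each $\theta\in(0,1]$ there is $c_\theta>0$ such that $\Var Y\ge c_\theta\,\ell^{-n}$ whenever $\eta\ge\theta\ell$ and $\ell$ is large enough in terms of $\theta$.
\end{mainthm}

This contains \cite[Theorem~1]{ST2}, with better rates than \eqref{eq:ST}.

\begin{corollary}\label{cor:ST}
Let $\ell\to\infty$ and $\eta/\ell\to1-\alpha$, with $\alpha\in[0,1]$.
\begin{enumerate}[(1)]
\item If $\alpha<1$, then $\Var Y=\Theta(\ell^{-n})$.
\item If $\alpha=1$ and $\eta\to\infty$, then $\Var Y=O(\ell^{-n})\big(a(\ell)+\ell/\eta^3\big)$.
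\item If $\alpha=1$, there are no conjugate points, and $\eta\log\ell\to\infty$, then
\[
\Var Y=O(\ell^{-n})\Big(a(\ell)+\frac{\ell}{\eta^3\log^2\ell}\Big).
\]
In particular, $\Var Y=O(\ell^{1-n}/\log^2\ell)$ for $\eta=1$.
\end{enumerate}
In each case $\e\to0$ and $N=\Theta(\ell^{n-1}\eta)$.
\end{corollary}

\begin{proof}
In each case $\delta\to0$, so Theorem \ref{thm:A} applies. In (1) we have $N\asymp\ell^n$, with constants depending on $\alpha$. In (2) and (3), use $\delta^2/N\asymp\ell^{1-n}\delta^2/\eta$.
\end{proof}

\begin{remark}
The statement in \cite{ST2} displays no lower bound on $\eta$ in case (3). One is necessary, because a very short window can be empty, and then $N=0$ and $Y$ is undefined. The proof there requires the scaling error to tend to zero. This is established for $\inf\eta>0$ in \cite[Theorem~2]{ST2}, and the estimate given for that error tends to zero only if $\eta\log\ell\to\infty$. So (3) covers every window to which that proof applies.
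\end{remark}

Theorem \ref{thm:A} will follow from two independent propositions. The first is about the covariance of $\phi$, and the second about an arbitrary pair of Gaussian vectors.

\subsection{Proposition \ref{prop:B}: the covariance of a spectral window}
Multiplying $g$ by a constant rescales $\ell,\eta,\lambda$ by a common factor and leaves $Y,N,\e$ unchanged. \emph{We assume from now on that $\Vol(M)=1$.} Identify each $T_xM$ with $\R^n$ by a measurable choice of orthonormal frames, and set
\[
e_i(x)=\Big(\f_i(x),\ \frac{\sqrt n}{\lambda}\nabla\f_i(x)\Big),\qquad
B_{xy}=\frac1N\sum_ie_i(x)e_i(y)^T,\qquad A_x=B_{xx}.
\]
Thus $B_{xy}$ is the covariance between the values at $x$ and at $y$ of the normalized jet $(\psi,\sqrt n\,\lambda^{-1}\nabla\psi)$. Let $q(x,y)$ be the determinant of the covariance matrix of $(\psi(x),\psi(y))$.

\begin{mainprop}\label{prop:B}
There are $\ell_0,\delta_0,\rho>0$ such that, for $\ell\ge\ell_0$ and $\delta\le\delta_0$:
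\begin{enumerate}[(a)]
\item $N\asymp\ell^{n-1}\eta$, $\lambda\asymp\ell$, and $|A_x-\Id|\le C\delta\le\frac14$ for all $x$;
\item $|B_{xy}|\le C$ for all $x,y$, and $\iint|B_{xy}|^2\,dx\,dy\le C/N$;
\item $|B_{xy}|\le C\big((\ell d)^{-(n-1)/2}+\delta\big)$ if $1/\ell\le d\le\rho$;
\item $q(x,y)\ge c\min(1,\ell d)^2$ if $d\le\rho$.
\end{enumerate}
\end{mainprop}

\subsection{Proposition \ref{prop:C}: a general estimate for the two-point density}
Let $(X,X')$ be a centered Gaussian vector in $\R^{1+n}\times\R^{1+n}$ with covariance
$\left(\begin{smallmatrix}A&B\\B^T&A'\end{smallmatrix}\right)$. When $q=A_{00}A'_{00}-B_{00}^2$ is positive, define
\[
F(A,A',B)=\Big(\frac{s_n}{s_{n-1}}\Big)^2\,
\frac{\E\big[\,|\bar X|\,|\bar X'|\ \big|\ X_0=X_0'=0\big]}{2\pi\sqrt q}.
\]

\begin{mainprop}\label{prop:C}
There is a smooth map $H$ from positive definite matrices to symmetric matrices, with
\[
H(\Id)=D:=\operatorname{diag}\big(-1,\tfrac1n,\dots,\tfrac1n\big),
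\]
such that, whenever $q>0$ and $|A-\Id|,\,|A'-\Id|\le\frac14$,
\begin{equation}\label{eq:taylor}
\Big|F(A,A',B)-F(A,A',0)-\tfrac12\tr\big(H(A)\,B\,H(A')\,B^T\big)\Big|\le C\,\frac{|B|^4}{\sqrt q}.
\end{equation}
The constant depends only on $n$.
\end{mainprop}

The matrix $B$ is not assumed to be small, so \eqref{eq:taylor} also applies near the diagonal of $M\times M$.

\subsection{Scope of the method and open problems}
The bound $O(a(\ell)\ell^{-n})$, familiar from the sphere, now holds on every manifold for $\eta\ge\ell^{1/3}$. The first bound in \eqref{eq:ST} gives it for $\eta\ge\ell^{1/2}$. We do not determine the true order for $\eta=1$, and we do not prove a central limit theorem. Both questions are raised in \cite{ST2}.

\section{Preliminaries}
We quote two results. Apart from these, we use only textbook facts.

\begin{theorem}[Pointwise Weyl law]\label{thm:weyl}
Define $R_\tau$ by
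\[
\sum_{\lambda_i\le\tau}\f_i(x)\f_i(y)=\frac1{(2\pi)^n}\int_{\{\xi\in\R^n:\,|\xi|\le\tau\}}\cos\big(d(x,y)\,\xi_1\big)\,d\xi+R_\tau(x,y).
\]
There is $\rho>0$, smaller than the injectivity radius, such that for $j,k\in\{0,1\}$,
\[
\sup_{d(x,y)\le\rho}|\nabla_x^j\nabla_y^kR_\tau(x,y)|=O(\tau^{n-1+j+k})\qquad\text{as }\tau\to\infty.
\]
If there are no conjugate points, the right side can be divided by $\log\tau$.
\end{theorem}

The first assertion is H\"ormander's \cite{Ho}, in the form with derivatives recorded in \cite[(1.1)--(1.2)]{Ke}. The second is Keeler's \cite[Theorem~1]{Ke}. They are also the spectral input of \cite{ST2}.

\begin{theorem}[Kac--Rice formula]\label{thm:KR}
Let $U$ be a Riemannian manifold of dimension $k\ge2$. Let $\Phi\colon U\to\R^2$ be a Gaussian field with $C^1$ paths such that each $\Phi(u)$ is nondegenerate, with density $p_u$. Then, for every Borel function $h\ge0$,
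\[
\E\int_{\Phi^{-1}(0)}h\,d\Vol^{k-2}
=\int_Uh(u)\,\E\Big[\sqrt{\det(d_u\Phi\,d_u\Phi^T)}\ \Big|\ \Phi(u)=0\Big]\,p_u(0)\,du.
\]
\end{theorem}

For open subsets of $\R^k$ this is \cite[Theorem~2.2]{AAL}; see also \cite[Chapter~6]{AW}. The Riemannian case follows by using charts in which the metric is arbitrarily close to the Euclidean one.

\section{Proof of Proposition \ref{prop:C}}

\subsection{Large $B$}
Conditioning on $X_0=X_0'=0$ keeps the vector centered and decreases its covariance. By Cauchy--Schwarz, the conditional expectation in $F$ is thus at most $(\tr A\,\tr A')^{1/2}$, and $F(A,A',B)\le C/\sqrt q$. Also $|B|\le C$ and $q\le C$. So, for any continuous $H$, each of the three terms on the left of \eqref{eq:taylor} is $O(1/\sqrt q)$. This proves \eqref{eq:taylor} when $|B|>\frac14$.

\subsection{Small $B$}
Suppose $|B|\le\frac14$. For $|t|\le1$, the matrix
$\Sigma_t=\left(\begin{smallmatrix}A&tB\\tB^T&A'\end{smallmatrix}\right)$
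has its spectrum in $[\frac12,\frac32]$. Write $p_\Sigma$ for the centered Gaussian density with covariance $\Sigma$. Let $\mu$ be the measure $\frac{s_n}{s_{n-1}}|\bar z|\,d\bar z$ on the hyperplane $\{z_0=0\}\subset\R^{1+n}$. Then
\[
f(t):=F(A,A',tB)=\iint p_{\Sigma_t}(z,z')\,\mu(dz)\,\mu(dz').
\]
This integral is a smooth function of the positive definite matrix $\Sigma_t$, which stays in a fixed compact set. Hence $|f^{(4)}|\le C|B|^4$ on $[-1,1]$. The substitution $z'\mapsto-z'$ shows that $f$ is even. By Taylor's formula,
\[
|f(1)-f(0)-\tfrac12f''(0)|\le C|B|^4\le C|B|^4/\sqrt q.
\]

Taking Fourier transforms gives $\partial_tp_{\Sigma_t}=\sum_{i,j}B_{ij}\,\partial_{z_i}\partial_{z_j'}p_{\Sigma_t}$. Apply this twice and use $p_{\Sigma_0}(z,z')=p_A(z)p_{A'}(z')$. We get
\[
f''(0)=\tr\big(H(A)BH(A')B^T\big),\qquad\text{where}\quad H(A):=\int\nabla^2p_A\,d\mu.
\]
This proves \eqref{eq:taylor}, and $H$ is smooth.

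Finally, $H(\Id)=\int(zz^T-\Id)\,p_{\Id}\,d\mu$. For a standard Gaussian vector $\xi\in\R^n$, polar coordinates give $\E|\xi|=\sqrt{2\pi}\,s_{n-1}/s_n$ and $\E|\xi|^3=(n+1)\,\E|\xi|$. So $p_{\Id}\,\mu$ is a probability measure. Under it $z_0=0$, and $\bar z$ is rotation invariant with mean square $n+1$. Therefore $H(\Id)=D$.\qed

\section{Proof of Proposition \ref{prop:B}}

We compare $\phi$ with the Euclidean wave having the same window. Let $\nu$ be the probability measure on $I$ with density proportional to $r^{n-1}$, and let $K(s)$ be the mean of $\cos(s\omega_1)$ over $\omega\in S^{n-1}$. Put
\[
w=\frac{s_{n-1}}{(2\pi)^n}\int_Ir^{n-1}dr\asymp\ell^{n-1}\eta,\qquad
\kappa(s)=\int K(rs)\,\nu(dr),\qquad \Lambda^2=\int r^2\,\nu(dr).
\]
The density of $\nu$ is increasing, so $\nu([\ell/2,\ell])\ge\frac12$ and $\Lambda\asymp\ell$.

Subtract Theorem \ref{thm:weyl} as $\tau\uparrow\ell-\eta$ from the same formula at $\tau=\ell$. (Nothing is subtracted if $\eta=\ell$. For bounded $\tau$, the remainder and its derivatives are bounded.) For $d\le\rho$ and $j,k\in\{0,1\}$ we obtain
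\begin{equation}\label{eq:window}
\E\,\phi(x)\phi(y)=w\big(\kappa(d)+R(x,y)\big),\qquad|\nabla_x^j\nabla_y^kR|\le C\delta\,\ell^{j+k}.
\end{equation}

\subsection*{Proof of (a)}
The function $\kappa$ is smooth and even, with $\kappa(0)=1$ and $\kappa''(0)=-\Lambda^2/n$. On the diagonal, \eqref{eq:window} therefore gives
\[
\E\,\phi^2=w(1+O(\delta)),\quad
\E\,\phi\nabla\phi=O(w\delta\ell),\quad
\E\,\nabla\phi\nabla\phi^T=\frac{w\Lambda^2}{n}(\Id+O(\delta)).
\]
Integrating over $M$ yields $N=w(1+O(\delta))$ and $N\lambda^2=w\Lambda^2(1+O(\delta))$. For $\delta_0$ small, (a) follows.

\subsection*{Proof of (b)}
By Cauchy--Schwarz, $|B_{xy}|^2\le\tr A_x\,\tr A_y\le C$. By Green's formula, $\int e_i\cdot e_j\,dx$ equals $1+n\lambda_i^2/\lambda^2$ if $i=j$, and vanishes otherwise. Hence
\[
\iint|B_{xy}|^2\,dx\,dy=\frac1{N^2}\sum_{i,j}\Big(\int e_i\cdot e_j\,dx\Big)^2\le\frac CN.
\]

\subsection*{Proof of (c)}
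The density of $\nu$ is at most $Cr^{n-1}/(\ell^{n-1}\eta)$. So Lemma \ref{lem:K} gives, for $j\le2$,
\[
|\kappa^{(j)}(s)|\le C\ell^j\int(rs)^{-(n-1)/2}\,\nu(dr)\le C\ell^j(\ell s)^{-(n-1)/2}.
\]
For $1/\ell\le d\le\rho$ we have $|\nabla_xd|=|\nabla_yd|=1$. Since $d^2$ is smooth on $\{d\le\rho\}$, we also have $|\nabla_x\nabla_yd|\le C/d\le C\ell$. Now (c) follows from \eqref{eq:window}, (a) and the chain rule.

\subsection*{Proof of (d)}
Write $m=\min(1,\ell d)$ and $\kappa=\kappa(d)$. We have $0\le1-\kappa\le2m^2$. By Lemma \ref{lem:K} and $\nu([\ell/2,\ell])\ge\frac12$, we also have $1-|\kappa|\ge cm^2$.

If $\ell d\le1$, integrate the bounds on $\nabla_yR$ and $\nabla_x\nabla_yR$ along the minimizing geodesic from $x$ to $y$. If $\ell d>1$, use the bound on $R$ itself. In both cases,
\begin{gather*}
R(x,y)-R(x,x)=O(\delta m),\\
R(x,x)-R(x,y)-R(y,x)+R(y,y)=O(\delta m^2).
\end{gather*}
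Computing the covariance of $w^{-1/2}\big(\phi(x),\,\phi(y)-\phi(x)\big)$, we find
\[
\frac{N^2}{w^2}\,q(x,y)=\det\begin{pmatrix}1+O(\delta)&\kappa-1+O(\delta m)\\ \kappa-1+O(\delta m)&2-2\kappa+O(\delta m^2)\end{pmatrix}
=1-\kappa^2+O(\delta m^2).
\]
This is at least $cm^2$ for $\delta_0$ small.\qed

\section{Proof of Theorem \ref{thm:A}}

The order of $N$ is given by Proposition \ref{prop:B}(a). So is the bound $\e\le C\delta$, because $\nabla\sigma=\E[\psi\nabla\psi]/\sigma$ and hence each term of \eqref{eq:ecc} is $O(\max_x|A_x-\Id|)$. We estimate the variance in four steps. Below, (a)--(d) refer to Proposition \ref{prop:B}, and $H_x=H(A_x)$.

\subsection*{(I) The covariance formula}
Let $\phi'$ be an independent copy of $\phi$. For $t\in[0,1]$, the field $\phi_t=t\phi+\sqrt{1-t^2}\,\phi'$ has the same law as $\phi=\phi_1$. By (a), $\phi(x)$ has positive variance at every point. So by Sard's theorem, in its parametric form, $0$ is almost surely a regular value of $\phi_t$. Let $Z_t=\phi_t^{-1}(0)$. For smooth $\chi\colon M\to[0,1]$, set
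\[
Y_t(\chi)=\frac1{c_n\lambda}\int_{Z_t}\chi\,d\Vol^{n-1},\qquad\text{so that}\quad Y=Y_1(1).
\]

Consider $\Phi(x,y)=N^{-1/2}(\phi(x),\phi_t(y))$. Its zero set is $Z_1\times Z_t$, and its Jacobian is $N^{-1}|\nabla\phi(x)|\,|\nabla\phi_t(y)|$. Let $q_t(x,y)$ be the determinant of its covariance. We use two cases.
\begin{itemize}
\item If $t\le\frac12$, then $q_t\ge\frac34\sigma(x)^2\sigma(y)^2\ge c$ on $U=M\times M$.
\item If $t=1$, we require the support of $\chi$ to have diameter less than $\rho$. By (d), $q_1=q>0$ on $U=\{0<d<\rho\}$. The diagonal has measure zero in $Z_1\times Z_1$, since $n\ge2$.
\end{itemize}
In both cases, Theorem \ref{thm:KR} on $U$ gives
\[
\E\big[Y_1(\chi)Y_t(\chi)\big]=\iint\chi(x)\chi(y)\,F(A_x,A_y,tB_{xy})\,dx\,dy.
\]
This is finite, because $F\le C/\sqrt{q_t}$ and $1/d$ is integrable. At $t=0$ it equals $(\E\,Y_1(\chi))^2$. Subtracting and applying Proposition \ref{prop:C}, we get
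\begin{equation}\label{eq:master}
\Big|\Cov\big(Y_1(\chi),Y_t(\chi)\big)-\frac{t^2}2[\chi H]^2\Big|
\le Ct^4\iint\chi(x)\chi(y)\frac{|B_{xy}|^4}{\sqrt{q_t(x,y)}}\,dx\,dy.
\end{equation}
Here, for a bounded measurable field $G$ of symmetric matrices, we have set
\begin{equation}\label{eq:semi}
[G]^2:=\iint\tr\big(G_xB_{xy}G_yB_{xy}^T\big)\,dx\,dy
=\frac1{N^2}\sum_{i,j}\Big(\int e_i^TG\,e_j\,dx\Big)^2.
\end{equation}
The equality follows by inserting the definition of $B_{xy}$.

\subsection*{(II) The quadratic term}
The right side of \eqref{eq:semi} shows that $[\,\cdot\,]$ is a seminorm. The middle expression and (b) give $[G]\le CN^{-1/2}\sup|G|$. Since $|H_x-D|\le C\delta$ by (a), the triangle inequality yields
\begin{equation}\label{eq:HD}
\big|[\chi H]-[\chi D]\big|\le C\delta/\sqrt N.
\end{equation}
(Comparing the seminorms, rather than their squares, is the source of the improvement over \eqref{eq:ST}.)

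Put $b_i=\lambda_i^2/\lambda^2-1$, so that $|b_i|\le C\eta/\ell$. We have $e_i^TDe_j=\lambda^{-2}\nabla\f_i\cdot\nabla\f_j-\f_i\f_j$. By Green's formula,
\begin{equation}\label{eq:green}
\int\chi\,e_i^TDe_j\,dx=\int\big(b_i\chi\f_i-\lambda^{-2}\nabla\chi\cdot\nabla\f_i\big)\,\f_j\,dx.
\end{equation}
Apply Bessel's inequality in $j$, and use $\|\nabla\f_i\|_{L^2}\le\ell$. For fixed $\chi$ this gives
\begin{equation}\label{eq:cancel}
[\chi D]^2\le\frac1{N^2}\sum_i\big\|b_i\chi\f_i-\lambda^{-2}\nabla\chi\cdot\nabla\f_i\big\|_{L^2}^2
\le\frac CN\cdot\frac{\eta^2+1}{\ell^2}\le\frac C{\ell^n}.
\end{equation}
The last step uses $1/\ell\le\eta\le\ell$, where the first inequality follows from $\delta\le1$.

\subsection*{(III) The upper bound}
Fix a finite smooth partition of unity $(\chi_k)$ whose supports have diameter less than $\rho$. Then $Y=\sum_kY_1(\chi_k)$, so $Y\in L^2$. By the triangle inequality in $L^2$, it suffices to prove \eqref{eq:upper} for each $Y_1(\chi_k)$.

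Use \eqref{eq:master} with $t=1$ and $\chi=\chi_k$. By \eqref{eq:HD} and \eqref{eq:cancel}, the quadratic term is $O(\ell^{-n}+\delta^2/N)$. By (b) and (d), the region $d\le1/\ell$ contributes at most $C\int_0^{1/\ell}(\ell r)^{-1}r^{n-1}dr\le C\ell^{-n}$ to the error. On the remaining region $q\ge c$. Therefore
\[
\Var Y_1(\chi_k)\le C\Big(\frac1{\ell^n}+\frac{\delta^2}N+\iint_{1/\ell\le d\le\rho}|B_{xy}|^4\,dx\,dy\Big).
\]
By (b), the last integral is $O(1/N)$. Since $\ell^{-n}\le C/N$, this proves the first bound in \eqref{eq:upper}.

For the second bound, distinguish which of the two terms in (c) is larger. This gives $|B_{xy}|^4\le C\big((\ell d)^{2-2n}+\delta^2|B_{xy}|^2\big)$. By (b), the integral is then at most
\[
C\int_{1/\ell}^\rho(\ell r)^{2-2n}r^{n-1}\,dr+\frac{C\delta^2}N\le C\Big(\frac{a(\ell)}{\ell^n}+\frac{\delta^2}N\Big).
\]

\subsection*{(IV) The lower bound}
Let $\eta\ge\theta\ell$, with $\ell$ large. Apply (a) to the windows $[\ell-\eta,\ell-\frac23\eta]$ and $[\ell-\frac13\eta,\ell]$. Each contains at least $cN$ frequencies. The squares of two frequencies, one from each window, differ by at least $\eta\ell/3$. So on one of the two windows, every $i$ satisfies $|b_i|\ge\eta\ell/(6\lambda^2)\ge\theta/6$. By \eqref{eq:semi} and \eqref{eq:green} with $\chi=1$,
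\[
[D]^2=\frac1{N^2}\sum_ib_i^2\ge\frac{c\,\theta^2}N.
\]
Since $\delta\le1/(\theta\ell)$, \eqref{eq:HD} gives $[H]^2\ge c\,\theta^2/N$ for large $\ell$.

Now use \eqref{eq:master} with $\chi=1$ and $t\le\frac12$. By (b) and $q_t\ge c$, the error is $O(t^4/N)$. The variables $Y$ and $Y_t(1)$ have the same law, so Cauchy--Schwarz gives
\[
\Var Y\ge\Cov\big(Y,Y_t(1)\big)\ge\frac{c\,\theta^2t^2-Ct^4}N.
\]
Taking $t$ to be a small multiple of $\theta$, we obtain $\Var Y\ge c\,\theta^4/N\ge c_\theta\,\ell^{-n}$.\qed

\appendix
\section{The spherical mean of a plane wave}

\begin{lemma}\label{lem:K}
For $s>0$ and $j\le2$, we have $|K^{(j)}(s)|\le Cs^{-(n-1)/2}$ and $1-|K(s)|\ge c\min(1,s)^2$.
\end{lemma}

\begin{proof}
For a dimensional constant $C_n$, we have $K(s)=C_ns^{1-n/2}J_{n/2-1}(s)$ and $K'(s)=-C_ns^{1-n/2}J_{n/2}(s)$. Also $K''=-K-(n-1)K'/s$. The Bessel functions are $O(s^{-1/2})$ at infinity \cite{Wa}, which gives the first bound for $s\ge1$. For $s\le1$, use $|K^{(j)}|\le1$.

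The second bound follows by continuity from three facts: $K(s)=1-s^2/(2n)+O(s^4)$ near $0$; $K(s)\to0$ at infinity; and $|K(s)|<1$ for $s>0$, because $\omega_1$ has no atoms when $n\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLS} M.~Ancona, L.~Gass, T.~Letendre and M.~Stecconi, \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, arXiv:2501.10226.

\bibitem{AAL} D.~Armentano, J.-M.~Aza\"is and J.~R.~Le\'on, \emph{On a general Kac--Rice formula for the measure of a level set}, Ann. Appl. Probab. (2025); arXiv:2304.07424.

\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{Be} M.~V.~Berry, \emph{Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature}, J. Phys. A 35 (2002), 3025--3038.

\bibitem{CH} Y.~Canzani and B.~Hanin, \emph{Local universality for zeros and critical points of monochromatic random waves}, Comm. Math. Phys. 378 (2020), 1677--1712.

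\bibitem{Ga} L.~Gass, \emph{Almost-sure asymptotics for Riemannian random waves}, Bernoulli 29 (2023).

\bibitem{Ho} L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.

\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Ke} B.~Keeler, \emph{A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, Ann. Inst. Fourier 74 (2024); arXiv:1905.05136.

\bibitem{KKW} M.~Krishnapur, P.~Kurlberg and I.~Wigman, \emph{Nodal length fluctuations for arithmetic random waves}, Ann. of Math. 177 (2013), 699--737.

\bibitem{MPRW} D.~Marinucci, G.~Peccati, M.~Rossi and I.~Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}, Geom. Funct. Anal. 26 (2016), 926--960.

\bibitem{Pl} R.~L.~Plackett, \emph{A reduction formula for normal multivariate integrals}, Biometrika 41 (1954), 351--360.

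\bibitem{ST1} M.~Stecconi and A.~P.~Todino, \emph{New chaos decomposition of Gaussian nodal volumes}, arXiv:2505.22350.

\bibitem{ST2} M.~Stecconi and A.~P.~Todino, \emph{Statistics on Yau's conjecture: Variance asymptotics}, arXiv:2607.09946.

\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wi} I.~Wigman, \emph{Fluctuations of the nodal length of random spherical harmonics}, Comm. Math. Phys. 298 (2010), 787--831.

\bibitem{Ze} S.~Zelditch, \emph{Real and complex zeros of Riemannian random waves}, Contemp. Math. 484 (2009), 321--342.

\end{thebibliography}

\end{document}
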